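\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title[Commensurability and $L^p$-equivalence]{Commensurability and $L^p$-equivalence\\ of lattices and Laplacians}
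\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two closed manifolds are isospectral when their Laplacians are similar on $L^2$. We show that similarity on $L^p$, for a single $p\neq 2$ with $1<p<\infty$, forces them to be commensurable as soon as one of them is negatively curved or is locally symmetric of noncompact type. No arithmeticity is assumed and no Lie type is excluded. For negatively curved manifolds that are not arithmetic we obtain a converse to Sunada's theorem: similarity on $L^p$ holds exactly for Sunada pairs.

We also prove that a uniform lattice $\Gamma$ in a product $G$ of noncompact simple real and $p$-adic groups is determined, up to conjugacy and commensurability, by the Banach representation $L^p(\Gamma\backslash G)$. Both commensurability theorems are false for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Closed Riemannian manifolds $M$ and $N$ are \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities. They are \emph{commensurable} if they have a common finite Riemannian cover. The isospectral pairs of Vign\'eras \cite{V} and Sunada \cite{S} are commensurable by construction, and one would like to know to what extent this is forced by the spectrum.

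For arithmetic manifolds a great deal is known. Isospectrality implies commensurability for arithmetic hyperbolic manifolds of dimensions two and three \cite{R,CHLR}. Prasad and Rapinchuk \cite{PR} treated arithmetic quotients of absolutely simple groups in general, using Schanuel's conjecture in higher rank. Bhagwat, Pisolkar and Rajan \cite{BPR} started instead from an isomorphism $L^2(\Gamma_1\backslash G)\simeq L^2(\Gamma_2\backslash G)$. They proved unconditionally that such $S$-arithmetic lattices are commensurable, up to an automorphism, outside the types $A_n$, $D_{2n+1}$ ($n>1$) and $E_6$.

These results have two limitations. Some types have to be excluded, as the examples of Lubotzky, Samuels and Vishne \cite{LSV} show. Also, the proofs recover a number field and an algebraic group, and these data determine the commensurability class only for arithmetic lattices.

In this paper we remove both limitations by changing the function space. Suppose that $(\phi_j)$ and $(\psi_j)$ are orthonormal bases of eigenfunctions on $M$ and $N$ with the same eigenvalues, and that
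\begin{equation}\label{basic}
\Big\|\sum a_j\psi_j\Big\|_{L^p(N)}\le C\,\Big\|\sum a_j\phi_j\Big\|_{L^p(M)}
\end{equation}
for all finite sums. For $p=2$ this is automatic. For a Sunada pair the bases can be chosen so that it holds for every $p$. We prove that if it holds for one $p\ne2$, and $M$ is negatively curved or locally symmetric of noncompact type, then $M$ and $N$ are commensurable. If $M$ is negatively curved and not arithmetic, they form a Sunada pair. Nothing is assumed about the geometry of $N$.

Our hypothesis is stronger than isospectrality. We do not decide whether non-arithmetic hyperbolic manifolds that are merely isospectral must be commensurable.

The proofs do not use the trace formula. An operator bounded on $L^p$, with $p<2$, sends a small bump to a function whose $L^2$-mass lies essentially in boundedly many small bumps. If the operator intertwines the wave groups, the resulting multivalued map must preserve many distances. From this we build local isometries, and ergodic theory makes them global and finite in number.

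\section{$L^p$-equivalence of lattices and Laplacians}

All exponents lie in $(1,\infty)$, and $p'$ is the exponent conjugate to $p$.

\subsection{Lattices}
Let
\[G=\prod_{v\in S}\mathcal G_v(k_v),\]
where $S$ is finite, each $k_v$ is a local field of characteristic zero, and each $\mathcal G_v$ is a connected, isotropic, almost simple $k_v$-group.

\begin{defn}
Uniform lattices $\Gamma_1,\Gamma_2\subset G$ are \emph{$L^p$-equivalent} if there is a bounded linear bijection $L^p(\Gamma_1\backslash G)\to L^p(\Gamma_2\backslash G)$ commuting with right translations.
\end{defn}

The bijection need not be isometric or positive. For $p=2$ this is representation equivalence in the sense of \cite{BPR}.

\begin{thm}\label{lattices}
If $\Gamma_1$ and $\Gamma_2$ are $L^p$-equivalent for some $p\neq2$, then $\Gamma_1$ is commensurable with a conjugate of $\Gamma_2$.
\end{thm}

\subsection{Laplacians}
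Manifolds denoted by $M$ or $N$ are smooth, closed, connected and of dimension at least two. Let $\sE(M)$ be the space of finite linear combinations of eigenfunctions of the Laplacian $\Delta\ge0$.

\begin{defn}
An \emph{intertwiner} is a linear map $T:\sE(M)\to\sE(N)$ with $T\Delta=\Delta T$. It is \emph{$p$-bounded} if $\|Tf\|_p\le C\|f\|_p$ for all $f\in\sE(M)$. The manifolds are \emph{$L^p$-isospectral} if there is a bijective intertwiner $T$ such that $T$ and $T^{-1}$ are $p$-bounded.
\end{defn}

Thus $L^p$-isospectrality means that the heat semigroups on $L^p$ are similar. An intertwiner has an adjoint $T^*$, defined on each eigenspace. If $T$ is $p$-bounded, then $T^*$ is $p'$-bounded.

We call $M,N$ a \emph{Sunada pair} if $M=H_1\backslash\widehat M$ and $N=H_2\backslash\widehat M$, where $H_1,H_2$ are freely acting subgroups of a finite group $Q$ of isometries of a closed manifold $\widehat M$, and $\C[Q/H_1]\simeq\C[Q/H_2]$ as $Q$-modules. In this case an element of $\C[Q]$ gives a unitary intertwiner, the transplantation map \cite{Be2}. It is $p$-bounded for every $p$, and so is its inverse.

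\subsection{Main Theorem}

\begin{thm}\label{main}
Let $T:\sE(M)\to\sE(N)$ be a bijective intertwiner. Suppose that $T$ is $p$-bounded for some $p\ne2$, and that $T^{-1}$ is $r$-bounded for some $r$, possibly $r=2$. Then the following hold.
\begin{enumerate}
\item For every $x\in M$ there are $y\in N$ and a linear isometry $T_xM\to T_yN$ which matches the curvature tensors and all their covariant derivatives. The same is true with $M$ and $N$ interchanged.
\item If both metrics are real analytic, the universal covers are isometric.
\item If $M$ has negative sectional curvature, or is locally symmetric of noncompact type, then $M$ and $N$ are commensurable.
\item If $M$ has negative sectional curvature and is not an arithmetic locally symmetric space, then $M,N$ is a Sunada pair.
\end{enumerate}
\end{thm}

\begin{cor}
Let $M$ be as in Part (4), and let $N$ be arbitrary. The following are equivalent:
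\begin{enumerate}
\item[(a)] $M,N$ is a Sunada pair;
\item[(b)] $M$ and $N$ are $L^p$-isospectral for every $p$;
\item[(c)] $M$ and $N$ are $L^p$-isospectral for one $p\ne2$;
\item[(d)] there are orthonormal eigenbases with the same eigenvalues which satisfy \eqref{basic} for one $p\neq2$.
\end{enumerate}
\end{cor}

For commensurability, a positive proportion of the spectrum suffices. Let $\Pi_\lambda$ be the projection onto the eigenvalues at most $\lambda^2$, and let $\|\cdot\|_\HS$ be the Hilbert--Schmidt norm. By Weyl's law, $\|\Pi_\lambda\|_\HS^2$ grows like $\lambda^n$ in dimension $n$.

\begin{thm}\label{density}
Let $M$ and $N$ have dimension $n$. Suppose that one of them is negatively curved, or that both are locally symmetric of noncompact type. If they are not commensurable, then every intertwiner which is $p$-bounded for some $p\ne2$ satisfies
\[\|T\Pi_\lambda\|_\HS^2=o(\lambda^n).\]
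\end{thm}

\begin{rmk}
Theorem \ref{lattices} and Part (3) of Theorem \ref{main} fail for $p=2$, by \cite{LSV}. Those examples come from the Jacquet--Langlands correspondence. Theorem \ref{density} shows that a Jacquet--Langlands transfer between incommensurable compact quotients of a symmetric space, if it is $L^2$-isometric on a positive proportion of the spectrum, is unbounded on every $L^p$ with $p\neq2$. This is so however the transferred forms are chosen.
\end{rmk}

\begin{rmk}
The closest earlier results restrict the intertwiner in other ways. Zelditch \cite{Ze} studied Laplacians conjugated by unitary Fourier integral operators, a class which contains Sunada's examples. Arendt \cite{A} for domains, and Arendt, Biegert and ter Elst \cite{ABE} for manifolds, showed that an order isomorphism intertwining the heat semigroups comes from an isometry. Pesce \cite{P} proved a converse to Sunada's theorem for generic invariant metrics on a given common cover. Here we assume only norm inequalities, and the common cover has to be constructed. For recent work on the case $p=2$ for congruence manifolds, see Katz and McReynolds \cite{KM}.
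\end{rmk}

\section{Proof of Theorem \ref{lattices}}

We magnify the operator near a point to obtain Fourier multipliers on the Lie algebra. Magnification of this kind is familiar from the transference of $L^p$ estimates, as in \cite{KST}. Here the magnified operator may have several pieces, and $\Gamma_1$ permutes them.

Let $G^+$ be the subgroup generated by the unipotent radicals of the parabolic subgroups of the factors. It is open, normal and of finite index in $G$. Let $A$ be a product of maximal split tori of the factors. Call $a\in A$ \emph{regular} if $|\alpha(a)|\neq1$ for every relative root $\alpha$.

\begin{lemma}\label{mautner}
Let $G'$ be $G$ or $G^+$, and let $\Lambda\subset G'$ be discrete. If a regular element of $A\cap G'$ fixes a nonzero vector of $L^2(\Lambda\backslash G')$, then $\Lambda$ is a lattice.
\end{lemma}

\begin{proof}
By Mautner's lemma the vector is fixed by the subgroups contracted and expanded by that element. These generate $G^+$; see \cite[Chapters I and II]{M}. Hence some $G^+$-orbit in $\Lambda\backslash G'$ has finite volume. There are finitely many such orbits, and $G'$ permutes them transitively.
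\end{proof}

Put $Y_i=\Gamma_i\backslash G$, and let $o\in Y_1$ be the identity coset. Let $T:L^p(Y_1)\to L^p(Y_2)$ be the given isomorphism. Replacing it by $(T^{-1})^*$ if necessary, we assume $p<2$.

\subsection{Multipliers}
Let $\g=\prod\g_v$ be the Lie algebra. We identify it $G$-equivariantly with its Pontryagin dual by means of the Killing forms. Fix $t_v\in k_v$ with $0<|t_v|<1$. Let $\delta_j$ be the dilation of $\g$ by $(t_v^j)_v$, and let $m_j$ be its modulus.

Let $\sD(\g)$ be the space of compactly supported functions which are smooth in the archimedean variables and locally constant in the others. For $\phi\in\sD(\g)$, $x\in Y_i$ and large $j$, define a function on $Y_i$, supported near $x$, by
\[\phi_{x,j}(x\exp\delta_jX)=\phi(X).\]
With compatible Haar measures, $\|\phi_{x,j}\|_p^p\sim m_j\|\phi\|_p^p$.

The derivatives of $\phi_{x,j}$ of any fixed order along the rescaled archimedean vector fields $\delta_jX$ also have norm $O(m_j^{1/p})$. Moreover $\phi_{x,j}$ is invariant under $\exp\delta_jL$, for a compact open subgroup $L$ of the non-archimedean part of $\g$ which is independent of $j$. As $T$ commutes with $G$, the function $T\phi_{x,j}$ inherits both properties. By Sobolev's inequality, the functions
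\[X\longmapsto(T\phi_{x,j})(y\exp\delta_jX)\]
are therefore bounded by a constant $C(\phi)$ and equicontinuous on compact sets, uniformly in $x$, $y$ and large $j$. Here $C(\phi)\to0$ as $\phi\to0$ in $\sD(\g)$.

Fix a nonprincipal ultrafilter $\omega$. For a sequence $\y=(y_j)$ in $Y_2$ put
\[T_\y\phi(X)=\lim_\omega\,(T\phi_{o,j})(y_j\exp\delta_jX).\]
Then $\|T_\y\phi\|_p\le\|T\|\,\|\phi\|_p$. In the rescaled coordinates the group law converges to addition, so $T_\y$ commutes with translations. Hence $T_\y$ is a Fourier multiplier, with a symbol $\sigma_\y$ satisfying $\|\sigma_\y\|_\infty\le\|T\|$.

Call $\y$ and $\y'$ equivalent if $y'_j=y_j\exp\delta_jX_j$ for $\omega$-almost all $j$, with $(X_j)$ bounded. The function $|\sigma_\y|$ depends only on the class of $\y$. For inequivalent sequences and compact $B\subset\g$, the sets $y_j\exp\delta_jB$ are disjoint for $\omega$-almost all $j$. Summing over the classes, we get
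\[\sum_\y\|T_\y\phi\|_2^2\le C(\phi)^{2-p}\sum_\y\|T_\y\phi\|_p^p\le C(\phi)^{2-p}\|T\|^p\|\phi\|_p^p.\]
By Plancherel's theorem, the set $\mathcal Y$ of classes with $\sigma_\y\ne0$ is countable, and
\begin{equation}\label{square}
\sum_{\y\in\mathcal Y}|\sigma_\y(\xi)|^2<\infty\quad\text{for almost every }\xi.
\end{equation}

The group $\Gamma_1$ acts on the classes by right translation. The right translate of $\phi_{o,j}$ by $\gamma\in\Gamma_1$ is $(\phi\circ\Ad\gamma^{-1})_{o,j}$. It follows that
\begin{equation}\label{equiv}
\sigma_{\y\gamma}(\xi)=\sigma_\y(\Ad(\gamma)\xi).
\end{equation}

\begin{lemma}\label{nonzero}
Let $\Omega\subset\g$ be nonempty, open and $G$-invariant. Then some $\sigma_\y$ is nonzero on a subset of $\Omega$ of positive measure.
\end{lemma}

\begin{proof}
Choose a real, even $\psi\in\sD(\g)$ such that $\hat\psi$ is not identically zero on $\Omega$. Put $T'=T^{-1}$. The symmetric kernels $\psi_{x,j}(x')$ on $Y_1$ and $Y_2$ represent convolution with one and the same function on $G$, and $T'$ commutes with this convolution. Hence
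\[(T'^*\psi_{x,j})(y)=\overline{(T'\psi_{y,j})(x)}.\]
By Fubini's theorem there are $x_j\in Y_1$ with $\|T'^*\psi_{x_j,j}\|_p^p\le Cm_j$. For $\phi\in\sD(\g)$, H\"older's inequality now gives
\[
|\langle\phi_{x_j,j},\psi_{x_j,j}\rangle|
\le Cm_j^{1/p}\|T\phi_{x_j,j}\|_{p'}
\le Cm_j\|\phi\|_p^{p-1}\|T\phi_{x_j,j}\|_\infty^{2-p}
\]
for large $j$.

Write $x_j=og_j$ with $(g_j)$ bounded, and let $g=\lim_\omega g_j$. The function $T\phi_{x_j,j}$ is a translate of $T(\phi\circ\Ad g_j^{-1})_{o,j}$. Take for $y_j$ a point where the latter has maximal modulus. We obtain
\[|\langle\phi,\psi\rangle|\le C\|\phi\|_p^{p-1}\,|T_\y(\phi\circ\Ad g^{-1})(0)|^{2-p},\]
with $C$ independent of $\phi$. If every $\sigma_\y$ vanished on $\Omega$, this would give
\[|\langle\phi,\psi\rangle|\le C\|\phi\|_p^{p-1}\Big(\int_{\g\smallsetminus\Omega}|\hat\phi|\Big)^{2-p}.\]
This inequality extends by density to Schwartz--Bruhat functions. It fails when $\hat\phi$ is supported in $\Omega$ and $\langle\phi,\psi\rangle\ne0$.
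\end{proof}

\subsection{End of the proof}
Let $\mathfrak t$ be the Lie algebra of a product of maximal tori containing $A$, and let $\Omega$ be the open set of conjugates of regular elements of $\mathfrak t$. We apply Weyl's integration formula to \eqref{square}, \eqref{equiv} and Lemma \ref{nonzero}. It yields $\xi\in\mathfrak t$ such that
\[\Phi(g)=\big(|\sigma_\y(\Ad(g)\xi)|\big)_{\y\in\mathcal Y}\]
is a $\Gamma_1$-equivariant measurable map $G\to\ell^2(\mathcal Y)$, defined almost everywhere and nonzero on a set of positive measure. It is right invariant under $A$. Dividing by $1+\|\Phi\|$, we make it bounded.

Choose $\y$ whose coordinate $\Phi_\y$ is nonzero, and let $\Lambda\subset\Gamma_1$ be the stabilizer of its class. Then
\[\int_{\Lambda\backslash G}\Phi_\y^2\le\int_{\Gamma_1\backslash G}\|\Phi\|^2<\infty .\]
By Lemma \ref{mautner}, $\Lambda$ is a lattice. It fixes the point $\lim_\omega y_j=\Gamma_2g$ of $Y_2$, so it lies in $\Gamma_1\cap g^{-1}\Gamma_2g$. This proves Theorem \ref{lattices}. \qed

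\section{Kernels of intertwiners}\label{kernels}

For Laplacians there is no group to move one point to another, and we use the wave equation instead. In this section $M$ and $N$ have dimension $n$, and $T:\sE(M)\to\sE(N)$ is a $p$-bounded intertwiner with $p<2$. It need not be bijective. We refer to \cite{Zw} for the semiclassical calculus.

\subsection{Concentration}
Put $P=\sqrt\Delta$. Fix a real $\chi\in C_c^\infty(0,\infty)$ which equals $1$ on some interval, and let $\chi_h=\chi(hP)$. The kernel of $\chi_h$ is $O(h^{-n}(1+d(x,x')/h)^{-L})$ for every $L$. Define $k_h$ by
\[T\chi_hf(y)=h^{-n}\int_Mk_h(x,y)f(x)\,dx.\]
We write $z=(x,y)$ and $d_hz=h^{-n}dx\,dy$. Unmarked norms and inner products of functions on $M\times N$ refer to $L^2(d_hz)$. Thus $\|k_h\|^2=h^n\|T\chi_h\|_\HS^2$.

Applying $T$ and $T^*$ to the kernel of $\chi_h$, we get
\begin{equation}\label{rows}
\sup_x\int_N|k_h|^p\,dy\le Ch^n,\qquad\sup_y\int_M|k_h|^{p'}dx\le Ch^n,\qquad |k_h|\le C.
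\end{equation}
For the last bound, fix $\theta\in C_c^\infty(0,\infty)$ with $0\le\theta\le1$ and $\theta\chi=\chi$, and apply H\"older's inequality to $k_h(x,\cdot)=\theta(hP)k_h(x,\cdot)$.

In particular $\|k_h\|\le C$. This argument also works for $p=2$. Passing to the adjoint when $r>2$, we see that
\begin{equation}\label{hs}
\|T'\chi_h\|_\HS^2\le Ch^{-n}\quad\text{for any $r$-bounded intertwiner }T'.
\end{equation}

For $\epsilon>0$ write $k_h=k_h'+k_h''$, where $k_h'$ is the restriction of $k_h$ to $\{|k_h|>\epsilon\}$. Let $\nu_h^\epsilon$ be the restriction of $d_hz$ to this set. By \eqref{rows},
\begin{equation}\label{sparse}
\|k_h''\|^2\le C\epsilon^{2-p},\qquad\text{and both marginals of $\nu_h^\epsilon$ have density at most }C_\epsilon.
\end{equation}
This is the only place where $p\neq2$ is used.

Given any sequence $h\to0$, we pass to a subsequence along which $\nu_h^\epsilon$ converges weakly to a measure $\nu^\epsilon$ for $\epsilon=1,\frac12,\frac13,\dots$, and along which $h^{-n/2}k_h$ has a semiclassical measure $\hat\mu$. We regard $\hat\mu$ as a measure on $TM\times TN$ through $(\xi,\eta)\mapsto(v,w)=(-\xi^\sharp,\eta^\sharp)$. Since $k_h$ is localized at frequency $1/h$ in both variables, the projection $\mu$ of $\hat\mu$ to $M\times N$ is the weak limit of $\mu_h=|k_h|^2d_hz$.

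We have $\Delta_xk_h=\Delta_yk_h$. Hence $\hat\mu$ is supported in $\{|v|=|w|\in\operatorname{supp}\chi\}$, and it is invariant under $\varphi_t\times\varphi_t$, where $\varphi_t$ denotes the geodesic flow \cite[Chapter 5]{Zw}.

\begin{lemma}\label{marginals}
The marginals of $\hat\mu$ on $TM$ and $TN$ are absolutely continuous. If $T$ has an $r$-bounded inverse, both marginals of $\mu$ have full support.
\end{lemma}

\begin{proof}
By \eqref{sparse} and Schur's test, the operator with kernel $h^{-n}k_h'$ is bounded on $L^2$ uniformly in $h$. Let $a\in C_c^\infty(T^*M)$, and let $\Op_h(a)$ act in the variable $x$. Then $\|\Op_h(a)k_h'\|^2\le C_\epsilon h^n\|\Op_h(a)\|_\HS^2$, and so
\[\int|a|^2d\hat\mu=\lim\|\Op_h(a)k_h\|^2\le C_\epsilon\|a\|_2^2+C\epsilon^{2-p}\|a\|_\infty^2.\]
Thus a compact null set has marginal measure at most $C\epsilon^{2-p}$, for every $\epsilon$. The same argument applies to $N$.

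For a real $f\in C^\infty(M)$ we have
\[|\tr(\chi_h^2f)|\le\|T^{-1}\chi_h\|_\HS\,\|T\chi_hf\|_\HS.\]
By the local Weyl law and \eqref{hs}, this gives $(\int_Mf)^2\le C\int f(x)^2d\mu$. For $f\in C^\infty(N)$ use $fT\chi_h$ in the same way.
\end{proof}

\subsection{Averaging over the wave group}
Let $U_t=\theta(hP)e^{itP}$. Then $T\chi_h=U_t^NT\chi_hU_{-t}^M$. Take $\varrho\in C_c^\infty(0,\infty)$ with $\varrho\ge0$ and $\int\varrho=1$. Let $W_h$ be the operator on $L^2(d_hz)$ with kernel
\[W_h(z,z')=h^n\int\varrho(t)\,\overline{U_t^M(x,x')}\,U_t^N(y,y')\,dt.\]
It is an average of contractions, and
\begin{equation}\label{fixed}
\|W_h\|\le1,\qquad W_hk_h=k_h.
\end{equation}

For a geodesic segment $c$, let $|c|$ be its length. Let $J(c)$ be the Jacobian, at its end point, of geodesic polar coordinates centred at its initial point. It is unchanged when $c$ is reversed.

\begin{lemma}\label{wave}
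Let $I\subset(0,\infty)$ be a compact interval whose interior contains $\operatorname{supp}\varrho$. Suppose that $I$ lies below both injectivity radii, or that both manifolds are negatively curved. Then, uniformly in $z$ and $z'$,
\[W_h(z,z')=\sum_{c,c'}\frac{\varrho(|c|)}{\sqrt{J(c)J(c')}}\;b\Big(\frac{|c|-|c'|}h\Big)+O(h).\]
Here $c$ and $c'$ run over the geodesics with length in $I$ from $x$ to $x'$ and from $y$ to $y'$ respectively, and $b$ is a Schwartz function depending only on $n$ and $\theta$.
\end{lemma}

\begin{proof}
We use the Hadamard parametrix, constructed on the universal cover in the second case \cite{Be1,So}. For $t\in\operatorname{supp}\varrho$ and every $L$ it gives
\[
U_t(x,x')=h^{-\frac{n+1}2}\sum_c\Big(J(c)^{-\frac12}\beta\big(\tfrac{t-|c|}h\big)+O\big(h\big(1+\tfrac{|t-|c||}h\big)^{-L}\big)\Big)+O(h^\infty),
\]
where $\beta(s)=c_n\int\theta(\tau)\tau^{(n-1)/2}e^{is\tau}d\tau$. Insert this for both manifolds and substitute $t=|c|+hu$. The formula follows, with $b(s)=\int\overline{\beta(u)}\beta(u+s)\,du$.
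\end{proof}

\subsection{Local isometries}

\begin{prop}\label{graphs}
There are countably many diffeomorphisms $F_i$ from connected open sets $O_i\subset M$ onto open subsets of $N$, and Borel sets $E_i\subset O_i$, with the following properties.
\begin{enumerate}
\item[(i)] The measure $\hat\mu$ is carried by the union of the sets $\{(v,dF_iv):v\in TM|_{E_i}\}$.
\item[(ii)] The tensor $F_i^*g_N-g_M$ vanishes to infinite order at each point of $E_i$.
\end{enumerate}
If both metrics are real analytic, so are the $F_i$.
\end{prop}

\begin{proof}
Let $r_0$ be smaller than both injectivity radii, and take $\varrho$ supported in $(0,r_0)$. Put
\[D=\{(z,z'):d(x,x')=d(y,y')\in\operatorname{supp}\varrho\},\]
and let $D_z$ be the section of this compact set at $z$. By Lemma \ref{wave}, the kernels $W_h$ are uniformly bounded, and they tend to zero uniformly outside any neighbourhood of $D$.

Let $f$ be continuous with $0\le f\le1$. By \eqref{fixed} and \eqref{sparse},
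\begin{equation}\label{key}
\int f\,d\mu_h=\langle W_hk_h,fk_h\rangle\le C\iint f(z)|W_h(z,z')|\,d\nu_h^\epsilon\,d\nu_h^\epsilon+C\epsilon^{1-p/2},
\end{equation}
where $C$ is independent of $\epsilon$ and $\varrho$. In the limit,
\[\int f\,d\mu\le C'\int f(z)\,\nu^\epsilon(D_z)\,d\nu^\epsilon(z)+C\epsilon^{1-p/2}.\]
This extends to Borel functions $f$ with $0\le f\le1$. Let $\nu$ be a finite measure which is a sum of positive multiples of all the $\nu^\epsilon$. Take for $f$ the indicator function of $\{z:\nu(D_z)=0\}$, and let $\epsilon\to0$. We conclude that $\nu(D_z)>0$ for $\mu$-almost every $z$.

For $\mathbf z=(z_1,\dots,z_n)$, let $\Sigma(\mathbf z)$ be the set of $z$ such that
\[0<d(x,x_l)=d(y,y_l)<r_0\qquad(1\le l\le n),\]
the differentials of the $d(\cdot,x_l)$ are independent at $x$, and those of the $d(\cdot,y_l)$ are independent at $y$. Both systems of distances are then local coordinates. So $\Sigma(\mathbf z)$ is locally the graph of a diffeomorphism, which is analytic if the metrics are.

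The marginals of $\nu$ are absolutely continuous. Therefore $z\in\Sigma(\mathbf z)$ for $\nu^{\otimes n}$-almost every $\mathbf z\in(D_z)^n$. By Fubini's theorem, every set of positive $\mu$-measure meets some $\Sigma(\mathbf z)$ in positive measure. By exhaustion, $\mu$ is carried by the graphs of countably many diffeomorphisms $F_i$.

Along any orbit of $\varphi_t\times\varphi_t$, consider the times at which the base point is on the graph of $F_i$ while $w\ne dF_iv$. These times are isolated. By invariance and Fubini's theorem, $w=dF_iv$ holds $\hat\mu$-almost everywhere over the graph of $F_i$. In particular $|dF_iv|=|v|$ almost everywhere there.

At a point where $dF_i$ is not isometric, the vectors with $|dF_iv|=|v|$ form a null set. By Lemma \ref{marginals}, the part of $\hat\mu$ over the graph of $F_i$ therefore lies over $\{F_i^*g_N=g_M\}$, and indeed over the set $E_i$ of its Lebesgue density points. A smooth function vanishes to infinite order at a density point of its zero set. This proves (i) and (ii).
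\end{proof}

\section{Commensurability}

We keep the notation of Section \ref{kernels}. When $M=\Gamma_1\backslash X$, $N=\Gamma_2\backslash X$ and $g\in\Isom X$, we write $\Sigma_g$ for the image of $\{(x,gx):x\in X\}$ in $M\times N$.

\begin{prop}\label{symmetric}
Suppose that $M$ and $N$ are locally symmetric of noncompact type and that $\mu\ne0$. Then they have a common universal cover $X$, and $\mu$ is carried by countably many $\Sigma_g$ for which $\Gamma_1$ and $g^{-1}\Gamma_2g$ are commensurable.
\end{prop}

\begin{proof}
Consider an index $i$ for which the set in Proposition \ref{graphs}(i) has positive measure. By analyticity $F_i$ is a local isometry. So the universal covers can be identified, and $F_i$ is induced by some $g\in\Isom X$. Put $\Lambda=\Gamma_1\cap g^{-1}\Gamma_2g$.

The map $\Lambda\backslash TX\to TM\times TN$ given by $v\mapsto(v,gv)$ commutes with the flows. It is injective outside the set of vectors fixed by a nontrivial element of $\Gamma_1g^{-1}\Gamma_2g$, which is an invariant null set. By Lemma \ref{marginals}, $\hat\mu$ therefore pulls back to a nonzero invariant measure on $\Lambda\backslash TX$ with an integrable density.

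Let $G^+$ be the identity component of $\Isom X$, and let $\mathfrak a^+$ be an open Weyl chamber. The map $(g',H)\mapsto g'H$ sends $G^+\times\mathfrak a^+$ onto a conull subset of $TX$. In these coordinates the flow is $g'\mapsto g'\exp tH$. Hence, for some $H\in\mathfrak a^+$, the square root of the density gives a nonzero vector of $L^2((\Lambda\cap G^+)\backslash G^+)$ fixed by $\exp H$. By Lemma \ref{mautner}, $\Lambda$ is a lattice.
\end{proof}

For smooth metrics we replace analytic continuation by a version of Hopf's argument.

\begin{prop}\label{negative}
Suppose that $M$ or $N$ is negatively curved and that $\mu\ne0$. Then they have a common universal cover $X$, and $\mu$-almost every point lies on $\Sigma_g$ for some $g\in\Isom X$.
\end{prop}

\begin{proof}
The properties of $\hat\mu$ that we use are symmetric in $M$ and $N$, so we may take $M$ negatively curved. Let $X$ be its universal cover, and let $\pi$ denote the projection of a vector to its base point. The geodesic flow on $SM$ is mixing, and its strong unstable foliation $W^u$ is absolutely continuous \cite{An}.

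Normalize the vectors to unit length. Then $\hat\mu$ becomes an invariant measure on $SM\times SN$. Its marginal on $SM$ is a multiple of the Liouville probability measure, by ergodicity and Lemma \ref{marginals}. By Proposition \ref{graphs}, its conditional measures over $v\in SM$ are purely atomic.

Fix $\kappa>0$, and let $\sS(v)\subset SN$ be the finite set of atoms of weight greater than $\kappa$. For each $t$ we have $\sS(\varphi_tv)=\varphi_t\sS(v)$ almost everywhere. Choose measurably finite sets of indices $I(v)$ such that
\[\sS(v)=\{dF_iv:i\in I(v)\},\qquad \pi v\in E_i\ \text{ for }i\in I(v).\]
Choose a compact set $\sL\subset SM$ of measure greater than $1/2$ on which $I(v)$ is locally constant.

For a fixed integer $\tau$ and indices $i,i'$, the maps $\varphi_\tau\circ dF_{i'}\circ\varphi_{-\tau}$ and $dF_i$, from open subsets of $SM$ to $TN$, have the same Taylor series at almost every point where they agree. Take $v$ typical, so that this holds at all its integer iterates, and let $w\in\sS(v)$. Let $t_1<t_2<\cdots$ be the positive integers for which $v_m=\varphi_{-t_m}v$ lies in $\sL$. By the ergodic theorem they have a density, which exceeds $1/2$. Hence $\tau_m=t_{m+1}-t_m$ is $o(t_m)$. Choose $i_m\in I(v_m)$ with $dF_{i_m}v_m=\varphi_{-t_m}w$, and put
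\[\Phi_m=\varphi_{t_m}\circ dF_{i_m}\circ\varphi_{-t_m}.\]

We claim that $\Phi_m$ converges in $C^1$ on each compact $B\subset W^u(v)$. The set $\varphi_{-t_m}B$ lies in a ball of radius $Ce^{-at_m}$ about $v_m$, where $a>0$. For large $m$ the maps
\[\varphi_{\tau_m}\circ dF_{i_{m+1}}\circ\varphi_{-\tau_m}\qquad\text{and}\qquad dF_{i_m}\]
are defined on this ball and have the same Taylor series at its centre. Only finitely many $F_i$ occur, each on a compact part of its domain, so the $C^K$ norms of the two maps are $e^{o(t_m)}$ for every fixed $K$. By Taylor's formula, their $C^1$ distance on the ball is $O(e^{-Lt_m})$ for every $L$. The maps $\varphi_{\pm t_m}$ have $C^2$ norm $O(e^{Ct_m})$ on bounded sets of vectors. Hence the $C^1$ distance between $\Phi_m$ and $\Phi_{m+1}$ on $B$ is $O(e^{-t_m})$, and the claim follows. The limit is a $C^1$ map $\Phi:W^u(v)\to TN$ with $\Phi(v)=w$.

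As $v$ is typical, so is almost every $u\in W^u(v)$. The backward orbit of such a $u$ visits $\sL$ with frequency greater than $1/2$. Thus for infinitely many $m$ we have $\varphi_{-t_m}u\in\sL$ and $I(\varphi_{-t_m}u)=I(v_m)$, and for these $m$ we have $\Phi_m(u)\in\sS(u)$. Since $\sS(u)$ is finite, $\Phi(u)\in\sS(u)$.

Lift the leaf to $SX$. The map $(s,u)\mapsto\pi\varphi_su$ is a diffeomorphism $\R\times W^u(v)\to X$. So we can define a $C^1$ map
\[\Psi:X\to N,\qquad\Psi(\pi\varphi_su)=\pi\varphi_s\Phi(u).\]
Almost every point of $X$ lies over some $E_i$ in such a way that $\Psi$ agrees there with the lift of $F_i$. At density points of these coincidence sets the differentials agree too. Hence $d\Psi$ is isometric almost everywhere, and so everywhere.

Thus $\Psi$ is a Riemannian covering, and it takes a lift of $\pi v$ to $\pi w$. Letting $\kappa\to0$ completes the proof.
\end{proof}

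\begin{cor}\label{comm}
Suppose that $\mu\neq0$, and that one of $M,N$ is negatively curved or both are locally symmetric of noncompact type. Then $M$ and $N$ are commensurable.
\end{cor}

\begin{proof}
There is a common universal cover $X$. If it is symmetric, apply Proposition \ref{symmetric}. Otherwise $X$ is a nonsymmetric universal cover of a closed negatively curved manifold. By a theorem of Eberlein \cite{E}, $\Isom X$ is then discrete. So both $\Gamma_1$ and $\Gamma_2$ have finite index in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Passing to the adjoint, we may assume $p<2$. By Corollary \ref{comm}, every limit measure $\mu$ vanishes. Hence $\|T\chi_h\|_\HS^2=o(h^{-n})$. Take $\chi=1$ on $[1,2]$ and sum over dyadic $h$.
\end{proof}

\begin{proof}[Proof of Parts (1)--(3) of Theorem \ref{main}]
The manifolds are isospectral, so they have the same dimension and volume. If $p>2$ we apply Section \ref{kernels} to $T^*$. In either case we obtain a measure $\mu$ whose marginals have full support.

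Consider the triples $(x,y,A)$, where $A:T_xM\to T_yN$ is an isometry matching the curvature tensors and all their covariant derivatives. They form a compact set. By Proposition \ref{graphs}, its image in $M\times N$ contains the support of $\mu$. It therefore projects onto $M$ and onto $N$, which proves (1).

For analytic metrics, $\exp_y\circ A\circ\exp_x^{-1}$ is then a local isometry. It extends to an isometry of the universal covers \cite[Chapter VI]{KN}, which proves (2).

If $M$ is locally symmetric of noncompact type, then so is $N$, by (1). Hence (3) follows from Corollary \ref{comm}.
\end{proof}

\section{A converse to Sunada's theorem}

We now prove Part (4) of Theorem \ref{main}. By Part (3), the hypothesis on $M$ also holds for $N$, so we may assume $p<2$. Write $M=\Gamma_1\backslash X$ and $N=\Gamma_2\backslash X$ with $\Gamma_1,\Gamma_2$ commensurable.

If $X$ is not symmetric, put $\mathcal C=\Isom X$. If $X$ is symmetric, let $\mathcal C$ be the commensurator of $\Gamma_1$ in $\Isom X$. It is discrete by Margulis's theorem \cite[Chapter IX]{M}, because $\Gamma_1$ is not arithmetic. In both cases $\mathcal C$ is a discrete group containing $\Gamma_1$ and $\Gamma_2$. By Propositions \ref{symmetric} and \ref{negative}, $\mu$ is carried by the $\Sigma_g$ with $g\in\mathcal C$.

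Choose $\Gamma_0\subset\Gamma_1\cap\Gamma_2$ normal and of finite index in $\mathcal C$. Put
\[\widehat M=\Gamma_0\backslash X,\qquad Q=\mathcal C/\Gamma_0,\qquad H_i=\Gamma_i/\Gamma_0,\]
and let $e_i\in\C[Q]$ be the average over $H_i$. Then $\widehat T=Te_1$ is a $p$-bounded intertwiner of $\widehat M$ with itself. From now on $k_h$, $\mu_h$, $\nu_h^\epsilon$ and $W_h$ refer to $\widehat T$. The limit of $\mu_h$ is carried by the graphs of the elements $q\in Q$.

We first show that $k_h$ concentrates on these graphs at the scale $h$. Put $\rho(z)=\min_qd(qx,y)$.

\begin{lemma}\label{scale}
We have $\displaystyle\lim_{L\to\infty}\limsup_{h\to0}\mu_h\{\rho>Lh\}=0$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence there are $\kappa>0$, $L_h\to\infty$ and $r_h\to0$ such that
\[\mu_h\{\rho>L_hh\}\ge\kappa,\qquad\mu_h\{\rho\ge r_h\}\to0.\]
Inequality \eqref{key} holds equally for the indicator function of $\{\rho>L_hh\}$. Fix $\epsilon$ so that its last term is less than $\kappa/2$, and let $\nu_h$ be the restriction of $\nu_h^\epsilon$ to $\{\rho<r_h\}$. For every $\varrho$ we then have
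\begin{equation}\label{lower}
\kappa/2\le C\limsup_{h\to0}\iint_{\rho(z)>L_hh}|W_h(z,z')|\,d\nu_h\,d\nu_h,
\end{equation}
with $C$ independent of $\varrho$. We show that the right side tends to zero when $\varrho$ is translated to infinity.

Write $y=q\exp_xY$ with $|Y|=\rho(z)$, and similarly $y'=q'\exp_{x'}Y'$. For $g\in\mathcal C\smallsetminus\{1\}$ the equation $d(\tilde x,\tilde x')=d(\tilde x,g\tilde x')$ defines a closed null subset of $X\times X$, since bisectors and fixed point sets are null. For fixed $\varrho$ only finitely many of these equations matter. By \eqref{sparse}, a small neighbourhood of their solutions contributes little to \eqref{lower}.

Away from these solutions, the only terms in Lemma \ref{wave} which need not tend to zero have $q=q'$ and $c'$ close to $qc$. For these terms $J(c')/J(c)\to1$, and the first variation formula gives
\begin{equation}\label{variation}
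|c|-|c'|=\langle Y,u\rangle-\langle Y',u'\rangle+O(|Y|^2+|Y'|^2),
\end{equation}
where $u$ and $u'$ are the initial and final unit tangent vectors of $c$.

Replace $|b|$ by an even, rapidly decreasing majorant. The resulting bound is symmetric in $z$ and $z'$. So, at the cost of a factor two, we may integrate over the pairs with $|Y|\ge|Y'|$ and $|Y|>L_hh$.

Push $\nu_h$ forward to $S\widehat M\times\R/\Z$ by $z\mapsto(e,s)=(Y/|Y|,\log|Y|)$, and pass to a weak limit $\eta$. This measure is independent of $\varrho$, and its marginal on $\widehat M$ has bounded density. Put
\[\vartheta(e,s;u)=s+\log|\langle e,u\rangle|\in\R/\Z.\]
Consider the closed set on which either $\langle e,u\rangle\langle e',u'\rangle=0$ or $\vartheta(e,s;u)=\vartheta(e',s';u')$. Outside any fixed neighbourhood of it, \eqref{variation} is at least a fixed multiple of $|Y|$ in modulus. As $|Y|/h\to\infty$, the corresponding term tends to zero there. The first of the two alternatives has $\eta\otimes\eta$-measure zero, because the marginal of $\eta$ is absolutely continuous.

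Disintegrate $\eta=\int\eta_x\,dx$. For $u\in S_x\widehat M$, let $\alpha_u$ be the image of $\eta_x$ under $\vartheta(\cdot\,;u)$. The $\alpha_u$ are measures of bounded mass on $\R/\Z$. In polar coordinates the factor $J(c)^{-1}$ cancels, and the right side of \eqref{lower} is at most
\[C\int\varrho(t)\int_{S\widehat M}(\alpha_u\otimes\alpha_{\varphi_tu})(\text{diagonal})\,du\,dt,\]
with $C$ still independent of $\varrho$.

Majorize the indicator function of the diagonal by a Fej\'er kernel normalized to be $1$ at the origin, and use mixing of $\varphi_t$. We find that the upper limit of the inner integral, as $t\to\infty$, is at most a constant times $(\bar\alpha\otimes\bar\alpha)(\text{diagonal})$, where $\bar\alpha=\int\alpha_u\,du$. For fixed $e$, the function $u\mapsto\log|\langle e,u\rangle|$ has a distribution without atoms, since $n\ge2$. So $\bar\alpha$ has no atoms, and this upper limit is zero. This contradicts \eqref{lower}.
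\end{proof}

\begin{lemma}\label{model}
Along a subsequence the following holds. For every $\delta>0$ there are $f_q\in C_c^\infty(0,\infty)$ such that $B_h=\sum_{q\in Q}q\,f_q(hP)$ satisfies
\[\limsup_{h\to0}h^n\|\widehat T\chi_h-B_h\|_\HS^2\le\delta.\]
\end{lemma}

\begin{proof}
Put $k_h^q(x,Y)=k_h(x,q\exp_xhY)$. For fixed $L$, these coordinates identify $\{\rho\le Lh\}$ with $|Q|$ copies of $\{|Y|\le L\}\subset T\widehat M$, up to overlaps whose measure tends to zero. The measure $d_hz$ tends to $dx\,dY$.

By Lemma \ref{wave} and \eqref{variation}, the kernel $W_h$ in these coordinates converges boundedly and almost everywhere on compact sets. Its limit is zero for $q\ne q'$, and for $q=q'$ it is
\[\sum_c\varrho(|c|)J(c)^{-1}\,b\big(\langle Y,u\rangle-\langle Y',u'\rangle\big).\]
So on compact sets the convergence holds in Hilbert--Schmidt norm. We have $k_h=W_hk_h$ and $\|W_h\|\le1$, and the part of $k_h$ in $\{\rho>Lh\}$ is small by Lemma \ref{scale}. It follows that, along a subsequence, each $k_h^q$ converges \emph{strongly} in $L^2_{\rm loc}$ to some $k^q\in L^2(T\widehat M)$.

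Let $\sigma_q\in L^2(T^*\widehat M)$ be the fibrewise Fourier transform of $k^q$. For $a\in C_c^\infty(T^*\widehat M\smallsetminus0)$,
\[h^n\tr\big(q^{-1}\widehat T\chi_h\Op_h(a)\big)\longrightarrow(2\pi)^{-n}\int\sigma_q\,a.\]
The operator $q^{-1}\widehat T\chi_h$ commutes with $e^{itP}$. The remainder in Egorov's theorem has Hilbert--Schmidt norm $O(h^{1-n/2})$. Hence $\sigma_q$ is invariant under the geodesic flow, and by ergodicity it is a function of $|\xi|$.

Approximate $\sigma_q$ in $L^2$ by $f_q(|\xi|)$ with $f_q\in C_c^\infty(0,\infty)$. The rescaled kernel of $f_q(hP)$ converges to the inverse Fourier transform of $f_q(|\xi|)$, and it decays rapidly in $Y$, uniformly in $h$. Together with Lemma \ref{scale}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Part (4) of Theorem \ref{main}]
Since $\widehat T=e_2\widehat Te_1$, we may replace $B_h$ by $e_2B_he_1$ in Lemma \ref{model}. On each eigenspace, $B_h$ then acts through an element of $e_2\C[Q]e_1$.

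Suppose that an irreducible representation $V$ of $Q$ has $\dim V^{H_1}>\dim V^{H_2}$. Then every copy of $V$ in an eigenspace contains a nonzero $H_1$-invariant vector killed by $B_h$. The group $Q$ acts effectively, so by the equivariant Weyl law \cite{D} the copies of $V$ make up a positive proportion of the spectrum. We obtain at least $ch^{-n}$ orthonormal, $H_1$-invariant eigenfunctions $\phi$ with $\chi_h\phi=\phi$ and $B_h\phi=0$. Here $c>0$ is independent of $\delta$. By \eqref{hs} and Lemma \ref{model}, for small $h$,
\[ch^{-n}\le\sum_\phi\big\langle T\chi_h\phi,(T^{-1}\chi_h)^*\phi\big\rangle\le\|\widehat T\chi_h-B_h\|_\HS\,\|T^{-1}\chi_h\|_\HS\le C\delta^{1/2}h^{-n}.\]
This is false for small $\delta$.

Hence $\dim V^{H_1}\le\dim V^{H_2}$ for every $V$. The volumes of $M$ and $N$ are equal, so $\C[Q/H_1]$ and $\C[Q/H_2]$ have the same dimension. By Frobenius reciprocity they are isomorphic.
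\end{proof}

\begin{rmk}
In Part (4), non-arithmeticity was used only to make the commensurator discrete. For an arithmetic manifold, Proposition \ref{symmetric} still shows that $\mu$ is carried by Hecke correspondences, but infinitely many of them may occur. We do not know whether the pairs of Vign\'eras can be $L^p$-isospectral for $p\neq2$ without being Sunada pairs.
\end{rmk}

\begin{question}
Are any two closed Riemannian manifolds which are $L^p$-isospectral for some $p\ne2$ commensurable? Section \ref{kernels} needs no curvature hypothesis. Without ergodicity, however, different invariant parts of the tangent bundle might be matched by different local isometries.
\end{question}

\begin{thebibliography}{CHLR}

\bibitem[An]{An} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. \textbf{90} (1967).

\bibitem[A]{A} W. Arendt, \emph{Does diffusion determine the body?}, J. Reine Angew. Math. \textbf{550} (2002), 97--123.

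\bibitem[ABE]{ABE} W. Arendt, M. Biegert and A. F. M. ter Elst, \emph{Diffusion determines the manifold}, J. Reine Angew. Math. \textbf{667} (2012), 1--25.

\bibitem[Be1]{Be1} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem[Be2]{Be2} P. B\'erard, \emph{Transplantation et isospectralit\'e I}, Math. Ann. \textbf{292} (1992), 547--559.

\bibitem[BPR]{BPR} C. Bhagwat, S. Pisolkar and C. S. Rajan, \emph{Commensurability and representation equivalent arithmetic lattices}, arXiv:1207.3891.

\bibitem[CHLR]{CHLR} T. Chinburg, E. Hamilton, D. D. Long and A. W. Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic 3-manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.

\bibitem[D]{D} H. Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. \textbf{237} (1978), 23--40.

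\bibitem[E]{E} P. Eberlein, \emph{Isometry groups of simply connected manifolds of nonpositive curvature II}, Acta Math. \textbf{149} (1982), 41--69.

\bibitem[KM]{KM} J. Katz and D. B. McReynolds, \emph{Isospectral congruence manifolds, spectral rigidity, and a converse to Vign\'eras}, arXiv:2610.39874.

\bibitem[KST]{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. \textbf{46} (1982), 28--44.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry I}, Interscience, 1963.

\bibitem[LSV]{LSV} A. Lubotzky, B. Samuels and U. Vishne, \emph{Division algebras and noncommensurable isospectral manifolds}, Duke Math. J. \textbf{135} (2006), 361--379.

\bibitem[M]{M} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[P]{P} H. Pesce, \emph{Une r\'eciproque g\'en\'erique du th\'eor\`eme de Sunada}, Compositio Math. \textbf{109} (1997), 357--365.

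\bibitem[PR]{PR} G. Prasad and A. S. Rapinchuk, \emph{Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES \textbf{109} (2009), 113--184.

\bibitem[R]{R} A. W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic 2- and 3-manifolds}, Duke Math. J. \textbf{65} (1992), 215--228.

\bibitem[So]{So} C. D. Sogge, \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}, Princeton Univ. Press, 2014.

\bibitem[S]{S} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem[V]{V} M.-F. Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Isospectrality in the FIO category}, J. Differential Geom. \textbf{35} (1992), 689--710.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

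\end{thebibliography}

\end{document}
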